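\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[boxed]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}

\title{An Elementary Proof of Polynomial Sample Complexity\\
for Up-to-$\varepsilon$ Multi-Dimensional Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Gonczarowski and Weinberg that, for $n$ bidders with $m$
independent bounded parameters each, polynomially many samples suffice to learn an
$\eta$-Bayesian Incentive Compatible auction whose revenue is within $\varepsilon$ of that of the
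best such auction. Earlier proofs pass through exactly truthful auctions by means of the
$\varepsilon$-BIC-to-BIC reduction. We replace this reduction with a coin flip: running an auction
only with probability $\lambda$ multiplies both its revenue and every gain from lying by
$\lambda$.

The resulting proof uses no tool beyond Hoeffding's inequality. It covers arbitrary outcome
sets, arbitrary Lipschitz valuations, and every $\eta>0$, although the polynomial that it
yields is larger than the one in the original analysis. The same argument applies to
dominant-strategy incentive compatibility.
\end{abstract}

\section{Introduction}\label{intro}

A seller who wishes to maximize her revenue seldom knows the distributions of her bidders'
values, but she may well have samples from them. How many samples does she need? For a single
item, the optimal auction is described by \citet{m81}, and this description has guided a long
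line of answers \citep[e.g.,][]{cr14,dhp16}. For several items, no comparable description is
available. \citet{gw21} showed that polynomially many samples suffice nonetheless. In the
following statement, an auction is \emph{$\eta$-Bayesian Incentive Compatible} ($\eta$-BIC) if no
bidder can gain more than $\eta$ in expectation by lying while the others are truthful.

\begin{theorem}[\citealp{gw21}; informal version of Theorem~\ref{main}]\label{informal}
Suppose that $n$ bidders have independent values in $[0,H]$ for $m$ items. From
$\poly(n,m,H,1/\varepsilon,1/\eta,\log(1/\delta))$ samples one can find, with probability
$1-\delta$, an $\eta$-BIC auction whose revenue is within $\varepsilon$ of that of the best
$\eta$-BIC auction.
\end{theorem}

In this paper we give a short, self-contained proof of this theorem in its full generality.

\subsection{Brief Overview of Techniques}

The delicate feature of Theorem~\ref{informal} is that the \emph{same} $\eta$ constrains the
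learned auction and the benchmark. Discretizing the values and estimating their distributions
both harm incentives a little. A direct argument therefore gives an $\eta$-BIC auction that
competes only with $\alpha$-BIC auctions, for some $\alpha<\eta$. Writing $\OPT(\eta)$ for the
best revenue of an $\eta$-BIC auction, one must still show that $\OPT(\alpha)$ is close to
$\OPT(\eta)$.

\citet{gw21} do so by showing that even $\OPT(0)$ is close to $\OPT(\eta)$ when $\eta$ is small.
For this they invoke the $\varepsilon$-BIC-to-BIC reduction of \citet{dw12} and \citet{rw15}, in
which each bidder competes against sampled replicas of herself in a VCG matching market for
sampled surrogates. This is the deepest ingredient of their proof.

Our observation is that there is no need to go all the way to $0$. Run an $\eta$-BIC auction
with probability $\alpha/\eta$, and otherwise ignore the bids and charge nothing. The result is
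$\alpha$-BIC, and so
\[
\OPT(\alpha)\ge\tfrac{\alpha}{\eta}\cdot\OPT(\eta).
\]
This inequality says nothing at $\alpha=0$. However, the theorem allows the number of samples to
be polynomial in $1/\eta$ and $1/\varepsilon$, and with that many samples $\alpha/\eta$ can be made
as close to $1$ as we need.

Once exact incentive compatibility is gone, the rest of the proof shrinks as well. We optimize
directly over auctions that accept all bids but read them only to finite precision. The chosen
auction is output as it is, so nothing has to be extended to unseen types or repaired after
rounding. As in \citet{ghtz21}, a bound on total variation distance handles all such auctions
at once. It takes the place of the count of possible outputs, the union bound over incentive
constraints, and the concentration inequality for product distributions \citep{bbp17,dhp16} in
the original proof.

\subsection{Applications and Extensions}

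Since we never compare with $\OPT(0)$, we do not need the original assumption that $\eta$ is
small. Moreover, the coin flip works equally well for Dominant Strategy Incentive Compatibility
(DSIC). Lacking an $\varepsilon$-DSIC-to-DSIC reduction, \citet{gw21} learn an approximately DSIC
auction that competes with exactly DSIC auctions, under a downward-closure assumption on the
outcomes. Our proof gives an $\eta$-DSIC auction that competes with all $\eta$-DSIC auctions, for
any outcome set (Theorem~\ref{dsic-theorem}).

\subsection{Related Work and Brief Discussion}

Two lines of work are close to ours. The first concerns Theorem~\ref{informal} itself. From
\citet{gw21} we keep the plan of optimizing over a discretized product of empirical marginals,
as well as the device of discretizing the benchmark by redrawing bids and granting a small
rebate (Lemma~\ref{coarsening}). \citet{bcd20} give a second proof, which separates learning
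the distribution from making an auction robust to errors in it; see \citet{cd22} and
\citet{mmpt23} for refinements and extensions of their robustness results. Their comparison
with $\OPT(\eta)$ again relies on the $\varepsilon$-BIC-to-BIC reduction. \citet{ghtz21} simplify
and sharpen the statistical step by learning the discretized distribution in total variation
distance, and Lemma~\ref{estimation} is a crude form of their bound. They do not address the
loss in incentives that discretization causes for several multi-parameter bidders. For more on
the reduction, including the added difficulty posed by outcome sets that are not downward
closed, see \citet{covz21}.

The second line concerns mixing. Moving slightly toward a strictly feasible point (a Slater
point) is a textbook way of creating slack in a convex program. \citet{hl10} and \citet{nst12}
mix an almost truthful mechanism with one that has strict incentives, and similar steps appear
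in Bayesian persuasion \citep{zix21,cl23}. We claim no novelty for this device. Our
contribution is to notice that the auction that ignores all bids is already a Slater point for
the $\eta$-BIC constraints, and that this suffices for Theorem~\ref{informal}. To our knowledge,
the theorem has not previously been proved without the reduction.

The shorter route has two costs, neither of which affects the statement of the theorem. Our
polynomial is larger, and our algorithm solves a different optimization problem, so we do not
reprove the results of \citet{gw21} on computational efficiency. We return to both points in
Section~\ref{extensions}.

\medskip

Section~\ref{model} sets up the model and Section~\ref{results} states the theorem.
Section~\ref{overview} outlines the proof and Section~\ref{proof} gives it.
Section~\ref{extensions} contains further remarks. Appendix~\ref{dsic} treats DSIC auctions,
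and Appendix~\ref{omitted} proves two routine lemmas.

\section{Model and Preliminaries}\label{model}

We work in the model of \citet{gw21}.

\paragraph{Bidders and Outcomes.} A seller chooses an outcome from an arbitrary nonempty
set~$X$. Each of $n$ bidders has a private \emph{type} $v_i=(v_{i,1},\ldots,v_{i,m})$ in
$T=[0,H]^m$. The parameters $v_{i,j}$ are drawn independently from unknown distributions
$V_{i,j}$, whose product we denote by~$V$.

\paragraph{Values.} Bidder $i$ with type $t$ has value $\val_i(t,x)$ for outcome $x$, where the
function $\val_i$ is known to the seller. Valuations are \emph{$L$-Lipschitz}: moving one
coordinate of $t$ by $d$ changes $\val_i(t,x)$ by at most $Ld$. As in \citet{gw21}, all values
lie in $[0,B]$, where $B=mLH$.

\paragraph{Payments and Mechanisms.} A mechanism (or auction) $\mu$ assigns to each profile
$v\in T^n$ a distribution $\mu(v)$ over pairs $(x,p)\in X\times\mathbb{R}^n$ of an outcome and
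payments. Payments may be negative. The utility of bidder $k$ with type $t$, and the revenue
from a product distribution $D$, are
\[
u_k\bigl(t,\mu(v)\bigr)=\E_{(x,p)\sim\mu(v)}\bigl[\val_k(t,x)-p_k\bigr],
\qquad
\Rev_D(\mu)=\E_{v\sim D}\,\E_{(x,p)\sim\mu(v)}\Bigl[\sum_k p_k\Bigr].
\]
As usual, all maps are measurable, and the expectations in the definitions of this section are
understood to be finite.

\paragraph{Truthfulness.} A mechanism is \emph{individually rational} (IR) if
$u_k(v_k,\mu(v))\ge0$ for every bidder $k$ and every $v\in T^n$. The \emph{gain} of bidder $k$
with type $t$ from reporting $t'$, when the others report $v_{-k}$, is
\[
g^\mu_k(t,t',v_{-k})=u_k\bigl(t,\mu(t',v_{-k})\bigr)-u_k\bigl(t,\mu(t,v_{-k})\bigr).
\]
The \emph{regret} of $\mu$ under a product distribution $D$ is
\[
\Reg_D(\mu)=\sup_{k\in[n],\ t,t'\in T}\ \E_{v_{-k}\sim D_{-k}}\bigl[g^\mu_k(t,t',v_{-k})\bigr].
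\]
We say that $\mu$ is \emph{$\eta$-BIC} if $\Reg_V(\mu)\le\eta$. The benchmark is
\[
\OPT(\eta)=\sup\bigl\{\Rev_V(\mu)\ \big|\ \mu\text{ is IR and $\eta$-BIC}\bigr\}.
\]
Individual rationality implies that $\OPT(\eta)\le nB$. The \emph{null mechanism} always chooses
one fixed outcome and charges nothing. It is IR, and its revenue and all of its gains are zero.

\paragraph{Existing Tools.} We use two textbook facts. The first is the inequality of
\citet{h63}: the frequency of an event in $S$ independent trials exceeds its probability by more
than $\tau$ with probability at most $e^{-2S\tau^2}$. The second is the coupling description of
total variation distance: if two distributions on a finite set differ by at most $\tau$ on every
subset, then they can be coupled so as to disagree with probability at most $\tau$.

\section{Main Result}\label{results}

The following is Theorem~4 of \citet{gw21}, with an explicit polynomial and with no upper bound
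on $\eta$. As there, the statement is information-theoretic: the algorithm is computationally
unbounded, and has access to $V$ only through the samples.

\begin{theorem}[Main Result]\label{main}
Let $\varepsilon,\eta>0$ and $\delta\in(0,1)$, and set
\[
K=\Bigl\lceil 38n\cdot\max\bigl\{1,\tfrac{B}{\varepsilon}\bigr\}\cdot
\max\bigl\{1,\tfrac{B}{\eta}\bigr\}\Bigr\rceil,
\qquad
S=\Bigl\lceil (nmK)^2\bigl(K+\ln\tfrac{nm}{\delta}\bigr)\Bigr\rceil,
\]
so that $S\le\poly(n,m,L,H,1/\varepsilon,1/\eta,\log(1/\delta))$. There is a deterministic
algorithm that takes $S$ independent samples from each $V_{i,j}$ and returns an IR mechanism
$\hat\mu$ such that, with probability at least $1-\delta$, the mechanism $\hat\mu$ is $\eta$-BIC
and $\Rev_V(\hat\mu)\ge\OPT(\eta)-\varepsilon$.
\end{theorem}

\section{Main Result Proof Overview}\label{overview}

Take $B=1$, and let $\gamma=1/K$, which is much smaller than $\eta$.

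\paragraph{Algorithm.} We consider only \emph{coarse} mechanisms, which have bounded payments
and distinguish only $K$ levels of each parameter. Among them we maximize the empirical
revenue, subject to the empirical regret being below $\eta$ by a safety margin of
order~$\gamma$.

\paragraph{Revenue Close to Optimal.} The coin flip lowers the regret of the benchmark by any
desired constant multiple of $\gamma$, at a cost of $O(n\gamma/\eta)$ in revenue. \textbf{This
slack pays for every loss in incentives in the rest of the proof.} Part of it is spent on making
the benchmark coarse, and the remainder lets the benchmark pass the algorithm's empirical test.

\paragraph{Uniform Convergence.} A coarse mechanism sees a product distribution only through
$nmK$ probabilities. Once these have been estimated well, so have the revenue and the regret of
every coarse mechanism.

\section{Proof of Main Result}\label{proof}

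\begin{proof}[Proof of Theorem~\ref{main}]
Dividing all values and payments, as well as $L$, $\varepsilon$, and $\eta$, by $B$, we may assume
that $B=1$. We may clearly assume that $\varepsilon\le1$. We may also assume that $\eta\le1$,
since $\OPT(\eta)=\OPT(1)$ for larger $\eta$. Indeed, changing the payments of an IR mechanism so
that each bidder pays her reported value for the chosen outcome yields an IR and $1$-BIC
mechanism with at least as much revenue. None of these steps changes $K$, and we now have
\[
\gamma:=\frac1K\le\frac{\varepsilon\eta}{38n}.
\]

Partition $[0,H]$ into $K$ intervals of length $H/K$. Two types, or two profiles, are in the
same \emph{cell} if each pair of corresponding coordinates lies in the same interval. Call a
mechanism $\mu$ \emph{coarse} if it is IR, its payments always lie in $[-4,1]$, and $\mu(v)$
depends only on the cell of~$v$. The learning algorithm is Algorithm~\ref{alg}.

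\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$S$ samples from each $V_{i,j}$}
Let $W_{i,j}$ be the uniform distribution over the samples from $V_{i,j}$, and let $W$ be the
product of the $W_{i,j}$.\;
Let $M$ be the set of coarse mechanisms $\mu$ with $\Reg_W(\mu)\le\eta-12\gamma$.\;
\KwRet{a mechanism $\hat\mu\in M$ with $\Rev_W(\hat\mu)\ge\sup_{\mu\in M}\Rev_W(\mu)-n\gamma$.}
\caption{Empirical Revenue Maximization with an Incentive Margin.}\label{alg}
\end{algorithm}

The set $M$ contains the null mechanism and the supremum is at most $n$, so a suitable $\hat\mu$
exists. The optimization problem depends only on how many samples of each parameter fall in
each interval. Fixing one solution for each of these finitely many inputs makes the algorithm
deterministic.

We first prepare the benchmark, starting with the coin flip.

\begin{lemma}[Coin Flip]\label{coin}
If $0\le\alpha\le\eta$, then $\OPT(\alpha)\ge\frac{\alpha}{\eta}\cdot\OPT(\eta)$.
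\end{lemma}

\begin{proof}
Given an IR and $\eta$-BIC mechanism, run it with probability $\alpha/\eta$, and run the null
mechanism otherwise. This preserves IR, and multiplies the revenue and every gain
by~$\alpha/\eta$.
\end{proof}

The next two lemmas make the benchmark coarse. Both are direct verifications, which we carry
out in Appendix~\ref{omitted}. The first is needed only because the model allows arbitrarily
negative payments.

\begin{lemma}[Bounded Payments]\label{payments}
For every IR mechanism $\mu$ with $\Reg_V(\mu)\le1$, there is an IR mechanism $\mu'$ with
payments in $[-3,1]$ such that $\Reg_V(\mu')=\Reg_V(\mu)$ and $\Rev_V(\mu')\ge\Rev_V(\mu)$.
\end{lemma}

\begin{lemma}[Coarsening]\label{coarsening}
For every IR mechanism $\mu$ with payments in $[-3,1]$, there is a coarse mechanism $\nu$ such
that $\Reg_V(\nu)\le\Reg_V(\mu)+2\gamma$ and $\Rev_V(\nu)=\Rev_V(\mu)-n\gamma$.
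\end{lemma}

We next show that coarse mechanisms do not overfit.

\begin{lemma}[Uniform Convergence]\label{estimation}
With probability at least $1-\delta$, every coarse mechanism $\mu$ satisfies
\[
\bigl|\Rev_W(\mu)-\Rev_V(\mu)\bigr|\le5n\gamma
\qquad\text{and}\qquad
\bigl|\Reg_W(\mu)-\Reg_V(\mu)\bigr|\le12\gamma.
\]
\end{lemma}

\begin{proof}
Let $\tau=\gamma/(nm)$. By Hoeffding's inequality and a union bound, except with probability
$nm\cdot2^K e^{-2S\tau^2}\le\delta$ we have $W_{i,j}(U)-V_{i,j}(U)\le\tau$ for all $i,j$ and all
$2^K$ unions $U$ of intervals of the partition. Taking complements, we then also have
$|W_{i,j}(U)-V_{i,j}(U)|\le\tau$. We can therefore couple each $W_{i,j}$ with $V_{i,j}$ so that
the two draws fall in different intervals with probability at most $\tau$. Doing so
independently for all $i,j$ gives $w\sim W$ and $v\sim V$ that lie in different cells with
probability at most $\gamma$. Hence,
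\begin{equation}\label{tv}
\bigl|\E_W[f]-\E_V[f]\bigr|\le(b-a)\gamma
\qquad\text{for every $f:T^n\to[a,b]$ that is constant on cells.}
\end{equation}
Let $\mu$ be coarse. Its expected total payment is constant on cells and lies in $[-4n,n]$,
which gives the first bound. Its utilities lie in $[-1,5]$, so for any fixed $k,t,t'$, the
function $v\mapsto g_k^\mu(t,t',v_{-k})$ is constant on cells and lies in $[-6,6]$.
Applying~\eqref{tv} and taking the supremum over $k,t,t'$ gives the second bound.
\end{proof}

Assume from now on that the conclusion of Lemma~\ref{estimation} holds. The output $\hat\mu$ is
IR since it is coarse, and it is $\eta$-BIC since
$\Reg_V(\hat\mu)\le\Reg_W(\hat\mu)+12\gamma\le\eta$.

To bound its revenue, let $\mu$ be any IR and $(\eta-26\gamma)$-BIC mechanism; note that
$0\le\eta-26\gamma\le1$. Lemmas~\ref{payments} and~\ref{coarsening} turn $\mu$ into a coarse
mechanism $\nu$ with $\Reg_V(\nu)\le\eta-24\gamma$. By Lemma~\ref{estimation}, we have
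$\Reg_W(\nu)\le\eta-12\gamma$, and so $\nu\in M$. Thus,
\begin{align*}
\Rev_V(\hat\mu)
&\ge\Rev_W(\hat\mu)-5n\gamma \tag{by Lemma~\ref{estimation}}\\
&\ge\Rev_W(\nu)-6n\gamma \tag{since $\nu\in M$}\\
&\ge\Rev_V(\nu)-11n\gamma \tag{by Lemma~\ref{estimation}}\\
&\ge\Rev_V(\mu)-12n\gamma. \tag{by Lemmas~\ref{payments} and~\ref{coarsening}}
\end{align*}
Taking the supremum over $\mu$, we obtain
\begin{equation}\label{almost}
\Rev_V(\hat\mu)\ge\OPT(\eta-26\gamma)-12n\gamma.
\end{equation}
Finally, by Lemma~\ref{coin}, and since $\OPT(\eta)\le n$ and $\eta\le1$,
\[
\Rev_V(\hat\mu)\ge\Bigl(1-\frac{26\gamma}{\eta}\Bigr)\OPT(\eta)-12n\gamma
\ge\OPT(\eta)-\frac{38n\gamma}{\eta}\ge\OPT(\eta)-\varepsilon.\qedhere
\]
\end{proof}

\section{Extensions}\label{extensions}

\subsection{On the Size of the Polynomial}

Take $B=1$, $\varepsilon,\eta\le1$, and constant $\delta$. Theorem~\ref{main} uses
$\tilde O\bigl(n^5m^2/(\varepsilon\eta)^3\bigr)$ samples. The analysis of \citet{gw21}, which
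applies when $\eta$ is at most a small constant times $(\varepsilon/n)^2$, uses
$\tilde O(nm/\eta^3)$.

A reader willing to cite stronger tools can recover the latter bound for Algorithm~\ref{alg}.
Our derivation of~\eqref{almost}, and of the fact that $\hat\mu$ is $\eta$-BIC, uses only
\eqref{tv} and $26\gamma\le\eta$. By Theorem~1 of \citet{ghtz21}, $O(nmK/\gamma^2)$ samples
suffice for~\eqref{tv}. Choose $K=\lceil26/\eta\rceil$, and replace Lemma~\ref{coin} with the
bound $\OPT(0)\ge\OPT(\eta)-2n\sqrt{\eta}$ of \citet{rw15}, as stated in Theorem~2 of
\citet{gw21}. Then~\eqref{almost} gives a revenue loss of at most $2n\sqrt\eta+n\eta$ from
$O(nm/\eta^3)$ samples. The role of the reduction is thus to lower the degree of the polynomial.

\subsection{On Computational Efficiency}

When $X$ is finite and valuations are additive, the optimization in Algorithm~\ref{alg} is a
finite, though exponentially large, linear program. Its variables are the outcome probabilities
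and the expected payments in each cell. Within a cell, each IR or incentive constraint is affine
in the true type, so it is enough to impose it at the corners. The algorithm of \citet{gw21}
instead calls an oracle for exactly BIC revenue maximization. This is what lets them plug in
existing efficient algorithms, for instance in single-parameter settings. We make no such claim
for Algorithm~\ref{alg}.

\appendix

\section{Dominant-Strategy Incentive Compatibility}\label{dsic}

Let $\Reg(\mu)$ be the supremum of $g_k^\mu(t,t',v_{-k})$ over all bidders $k$, all $t,t'\in T$,
and all $v_{-k}\in T^{n-1}$. A mechanism is \emph{$\eta$-DSIC} if $\Reg(\mu)\le\eta$. As
everywhere in this paper, both the learned mechanism and its competitors are defined on all
of~$T^n$.

\begin{theorem}[DSIC Variant]\label{dsic-theorem}
Theorem~\ref{main} remains true when ``$\eta$-BIC'' is replaced with ``$\eta$-DSIC,'' both in its
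statement and in the definition of $\OPT(\eta)$.
\end{theorem}

\begin{proof}
Replace $\Reg_V$ and $\Reg_W$ with $\Reg$ throughout Section~\ref{proof} and
Appendix~\ref{omitted}. The reduction to $\eta\le1$ and the proof of Lemma~\ref{coin} control the
gain at every $v_{-k}$, so they are unchanged. In the proof of Lemma~\ref{payments}, fix $v_{-k}$
instead of averaging over it. The quantities $A$, $P$, $Q$, and $c$ then depend on $v_{-k}$, but
$c$ is still nonnegative and independent of the report of bidder $k$. Thus every gain is
preserved and the revenue does not decrease. The regret bound of Lemma~\ref{coarsening} follows
from~\eqref{gain} without averaging over $v_{-k}$, and the regret bound of
Lemma~\ref{estimation} becomes trivial. The concluding calculation is the same.
\end{proof}

\section{Omitted Proofs}\label{omitted}

Recall that values lie in $[0,1]$ and that $\gamma\le1$. The first proof uses the standard device
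of charging a bidder a fraction of her reported value \citep[see, e.g.,][]{dw12}. The second uses
the redrawing construction of \citet{gw21}.

\begin{proof}[Proof of Lemma~\ref{payments}]
We keep the outcomes of $\mu$, and change the payments of each bidder $k$ separately. Suppose
that she reports $t$ and that the other reports are drawn from $V_{-k}$. Let $P(t)$ be her
expected payment, and let $A(t)\in[0,1]$ be the expectation of $\val_k(t,x)$ for the chosen
outcome $x$. Since $\mu$ is IR, we have $P(t)\le A(t)$. Since $\Reg_V(\mu)\le1$ and values are
nonnegative, we have $A(t)-P(t)\ge-P(t')-1$, that is,
\begin{equation}\label{spread}
P(t)-P(t')-1\le A(t)\qquad\text{for all }t,t'\in T.
\end{equation}
Fix a type $t_0$, let $c=\max\{0,-P(t_0)-1\}$, and let
\[
Q(t)=P(t)+c=\max\bigl\{P(t),\ P(t)-P(t_0)-1\bigr\}.
\]
Both terms of the last maximum are at most $A(t)$. The second is at least $-3$,
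by~\eqref{spread} for the pair $(t_0,t)$. Hence $-3\le Q(t)\le A(t)$.

When bidder $k$ reports $t$ and outcome $x$ is chosen, let $\mu'$ charge her
$\frac{Q(t)}{A(t)}\cdot\val_k(t,x)$ if $Q(t)>0$, and $Q(t)$ otherwise. This payment lies in
$[-3,1]$ and never exceeds $\val_k(t,x)$, so $\mu'$ is IR. Its expectation is $Q(t)=P(t)+c$.
Since $c$ is nonnegative and does not depend on~$t$, the expected gains under $V$ are unchanged
and the revenue does not decrease.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{coarsening}]
On input $v$, the mechanism $\nu$ independently redraws each $v_{i,j}$ from $V_{i,j}$ conditioned
on the interval that contains $v_{i,j}$, using the midpoint of the interval if it has
probability zero. It then runs $\mu$ on the redrawn profile $\tilde v$, and lowers every payment
by~$\gamma$. Thus $\nu(v)$ depends only on the cell of $v$, and its payments lie in $[-4,1]$.
Redrawing has two properties. First, if $v\sim V$, then $\tilde v\sim V$. Second, a type and its
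redraw are in the same cell, so their values for any outcome differ by at most $mLH/K=\gamma$.

Revenue: The first property gives $\Rev_V(\nu)=\Rev_V(\mu)-n\gamma$.

Individual Rationality: By the second property, and since $\mu$ is IR,
\[
u_k\bigl(v_k,\nu(v)\bigr)=\E\bigl[u_k\bigl(v_k,\mu(\tilde v)\bigr)\bigr]+\gamma
\ge\E\bigl[u_k\bigl(\tilde v_k,\mu(\tilde v)\bigr)\bigr]\ge0.
\]

Incentive Compatibility: Fix $k,t,t',v_{-k}$, and let $\tilde t,\tilde t',\tilde v_{-k}$ be
independent redraws. The two rebates cancel, and using the second property twice gives
\begin{equation}\label{gain}
\begin{split}
g_k^\nu(t,t',v_{-k})
&=\E\bigl[u_k\bigl(t,\mu(\tilde t',\tilde v_{-k})\bigr)
-u_k\bigl(t,\mu(\tilde t,\tilde v_{-k})\bigr)\bigr]\\
&\le\E\bigl[g_k^\mu(\tilde t,\tilde t',\tilde v_{-k})\bigr]+2\gamma.
\end{split}
\end{equation}
Now average over $v_{-k}\sim V_{-k}$. Then $\tilde v_{-k}$ has distribution $V_{-k}$ and is
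independent of $(\tilde t,\tilde t')$, so the average of the right-hand side is at most
$\Reg_V(\mu)+2\gamma$.
\end{proof}

\end{document}
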